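# Heisenberg-limited precision under disordered coupling with an ancillary qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin ensemble that evolves freely under an XXZ interaction with one ancillary qubit can approach the Heisenberg limit in phase estimation. Existing derivations give every spin the same coupling and work in the permutation-symmetric subspace. We remove both assumptions. For $N$ independent thermal spins of polarization $p$, we prove that free evolution yields a quantum Fisher information $[1-o(1)]p^2N^2$, even when the couplings vary from spin to spin by any fixed factor. The detuning must lie in a window that widens with $N$, and the couplings must obey one explicit inequality, which holds for isotropic and easy-plane interactions. No control of the qubit and no global rotation can improve the constant $p^2$ in the same time. For uniform couplings, we show that the limit is reached at every parameter value except the isotropic resonant point. One $\pi$ pulse on the qubit, a second free evolution and one qubit measurement attain the same precision.

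## I. Introduction

The precision of a phase encoded in $N$ spins is governed by the quantum Fisher information (QFI) $F_Q$ [1]. Uncorrelated spins give $F_Q\le N$, whereas a Greenberger-Horne-Zeilinger (GHZ) state reaches the Heisenberg limit $F_Q=N^2$ [2]. A central problem is to generate such states with interactions that are already present in a sensor.

One option is to couple all the spins to a single qubit. This has been demonstrated with star-shaped molecules [3] and analyzed for uniform exchange [4] and Ising [5] interactions. Chen and Jing [6] extended it to the XXZ interaction. They obtained $F_Q\approx N^2$ from free evolution and an unconditional qubit measurement, under the constraint $\sqrt{g_z^2-g^2}=2\Delta/(N+1)$ on the two couplings and the detuning. They later dropped this constraint by truncating the Rabi frequency at first order in $J_z$ [7]. Kumar and Choudhury [8] obtained a Fisher information $N^2/e$ from an echo in the uniform XX model.

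All these protocols assume identical couplings. In a quantum dot, however, the hyperfine couplings follow the electron density and differ by factors of order one. The total spin of the probe is then not conserved, and the solution used in Refs. [6,7] does not apply. The thermal states of Refs. [6,7] also lie in the symmetric subspace, which has exponentially small weight for independent spins at nonzero temperature. Thermal product states are known to allow $N^2$ scaling when entangling gates or arbitrary unitaries are available [9,10].

In this paper, we prove that the circuit of Ref. [6] reaches the optimal QFI with disordered couplings and thermal product states. The flip-flop interaction locks the spins together. The two dressed states of the qubit then rotate the locked ensemble in opposite directions at a common rate, which we compute. For uniform couplings we bound the truncation error of Ref. [7] and identify the parameters at which the protocol fails.

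Several ingredients have earlier sources. Counter-rotating dressed branches go back to Gea-Banacloche [11] and were applied to spins in Ref. [4]. Protection of collective dynamics by an interaction gap was proposed in Ref. [12]. A slow weak-field mode appears in the exact solution of the isotropic central spin model near full polarization [13]. Grouping spins with similar couplings is a standard approximation [14], and our stability estimate is a quantum version of the energy-Casimir method [15]. The readout adapts the Jaynes-Cummings echo [16].

Section II defines the model. Section III proves the bounds on the QFI. Section IV treats calibration errors, Sec. V the readout, and Sec. VI concludes. Two appendices complete the proofs.

## II. Model and Hamiltonian

The probe consists of $N$ spins $\mathbf I_k$ of size $1/2$, and $\boldsymbol\sigma$ denotes the Pauli operators of the qubit. For real weights $\lambda_k$ we write

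$$\mathbf J[\lambda]=\sum_k\lambda_k\mathbf I_k,\qquad \mathbf J=\mathbf J[1],\qquad \bar\lambda=\frac1N\sum_k\lambda_k .$$

The Hamiltonian is ($\hbar=1$)

$$H=\omega_PJ_z+\omega_A\sigma_z+\sum_{k}\left[a_kI_k^z\sigma_z+g_k(I_k^x\sigma_x+I_k^y\sigma_y)\right].\tag{1}$$

Reference [6] treats $a_k=g_z$ and $g_k=g$. The operator $\mathcal M=J_z+\sigma_z/2$ is conserved, and $H=\omega_P\mathcal M+K$ with

$$K=\mathbf B\cdot\boldsymbol\sigma,\qquad \mathbf B=\big(J_x[g],\,J_y[g],\,\Delta+J_z[a]\big),\qquad \Delta=\omega_A-\omega_P/2.\tag{2}$$

We work in the frame rotating with $\omega_P\mathcal M$. The frequency $\omega_P$ then only fixes the laboratory azimuths of preparation and detection.

The qubit starts in the eigenstate $|+\rangle$ of $\sigma_x$. The probe starts in a thermal product state of polarization $0<p\le1$, rotated close to the $y$ axis:

$$\rho=\bigotimes_k\left(\tfrac12+p\,\mathbf e\cdot\mathbf I_k\right),\qquad \mathbf e=(0,\cos\vartheta,\sin\vartheta),\qquad|\vartheta|\le\pi/4.\tag{3}$$

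Its mean spin has length $S=pN/2$ and $z$ component $m_0=S\sin\vartheta$.

As in Ref. [6], the system evolves under $U=e^{-iKt_1}$, the qubit is measured with $M_\pm=|\pm\rangle\langle\pm|$, and the phase is encoded. Thus $F_Q$ denotes the QFI of

$$\rho_\theta=\sum_\pm e^{-i\theta J_x}M_\pm U\big(\rho\otimes|+\rangle\langle+|\big)U^\dagger M_\pm e^{i\theta J_x}.\tag{4}$$

Let $\Psi$ be a purification of $\rho$. No operator below acts on the purifying system. The initial mean field on the qubit is

$$\mathbf B_0=(0,\ \bar gS\cos\vartheta,\ \Delta+\bar am_0)=\Omega_0\mathbf n,\qquad|\mathbf n|=1.\tag{5}$$

The eigenstates of $\mathbf n\cdot\boldsymbol\sigma$ are $\chi_s=(1+s\,\mathbf n\cdot\boldsymbol\sigma)|+\rangle/\sqrt2$ with $s=\pm1$, and they satisfy $\sigma_x\chi_s=\chi_{-s}$. The state before the measurement is therefore an exact superposition of two orthogonal branches:

$$\Psi_1=\frac{\Phi_++\Phi_-}{\sqrt2},\qquad\Phi_s=U(\Psi\otimes\chi_s).\tag{6}$$

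For vectors and operators, $O(\eta)$ denotes a remainder of norm at most $C\eta$. The constant $C$ may change from line to line but never depends on $N$.

## III. Quantum Fisher information of the measurement-based metrology

### A. Fisher information of two separated branches

We first reduce the mixed-state QFI to properties of the two branches.

**Lemma 1.** Suppose that, for some real $X\ne0$ and both $s$,

$$\|(J_x-sX)\Phi_s\|\le C\eta|X|,\qquad\|J_x\Phi_s\|^2\ge(1-C\eta^2)X^2.\tag{7}$$

(i) Let $G$ be Hermitian with $G\Phi_s=-is\Phi_{-s}+O(\eta)$. Measuring $G$ on $e^{-i\theta J_x}\Psi_1$ gives a sensitivity $|\Delta\theta|^{-2}\ge4X^2(1-C\eta^2)$ at $\theta=0$.

(ii) Let $W$ commute with $\sigma_x$ and satisfy $\|W\|\le1$, $W\Phi_+=\Phi_-+O(\eta)$ and $W^\dagger\Phi_-=\Phi_++O(\eta)$. Then $F_Q\ge4X^2(1-C\eta^2)$. If $W$ acts only on the probe, the bound also holds with the qubit discarded.

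*Proof.* Put $G'=XG$. The error propagation formula gives

$$|\Delta\theta|^{-2}\ge\frac{(\partial_\theta\langle G'\rangle)^2}{\langle G'^2\rangle}\ge-4\partial_\theta\langle G'\rangle-4\langle G'^2\rangle=4\|J_x\Psi_1\|^2-4\|(iJ_x-G')\Psi_1\|^2.\tag{8}$$

Both $iJ_x\Psi_1$ and $G'\Psi_1$ equal $iX(\Phi_+-\Phi_-)/\sqrt2+O(\eta|X|)$. The last term is therefore $O(\eta^2X^2)$. Orthogonality of the branches gives

$$\langle\Phi_+|J_x^2|\Phi_-\rangle=\langle(J_x-X)\Phi_+|(J_x+X)\Phi_-\rangle=O(\eta^2X^2).$$

Hence $\|J_x\Psi_1\|^2\ge(1-C\eta^2)X^2$, which proves (i).

For (ii), let $Q_s$ project onto $sXJ_x>0$. Equation (7) gives $Q_s\Phi_s=\Phi_s+O(\eta)$ and $Q_{-s}\Phi_s=O(\eta)$. The operator

$$G=i(Q_+W^\dagger Q_--Q_-WQ_+)$$

then satisfies the hypothesis of (i). Both $G$ and $J_x$ commute with $\sigma_x$, so the qubit measurement leaves the statistics of $G$ unchanged. If $W$ acts only on the probe, so does $G$. The Cramér-Rao inequality $F_Q\ge|\Delta\theta|^{-2}$ [1] finishes the proof. ∎

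### B. Disordered couplings

Assume $0<g_{\min}\le g_k\le\gamma$ and $|a_k|\le\gamma$. Define

$$\alpha=\overline{a/g},\qquad\beta=\bar g-\overline{a^2/g},\qquad\mathcal D=\alpha^2+\beta\,\overline{1/g},\qquad\nu=\frac{\bar g(\alpha\Delta-\beta m_0)}{\mathcal D\,\Omega_0}.\tag{9}$$

The only further condition on the couplings is $\mathcal D>0$. Its meaning follows from the identity

$$\min_b\overline{(a-b)^2/g}=\bar g-\frac{\mathcal D}{\overline{1/g}}.\tag{10}$$

The spread of the longitudinal couplings must thus be smaller than the transverse coupling, in this weighted sense. If $a_k=\alpha g_k$, then $\mathcal D=\alpha^2+(1-\alpha^2)\bar g\,\overline{1/g}$. For $|\alpha|\le1$ this is at least one, whatever the disorder.

**Theorem 1.** Let $\mathcal D\ge d>0$, $\nu\ne0$ and $t_1=\pi/(2|\nu|)$. Put $\tau=\gamma t_1$ and $\delta=(|\Delta|/\gamma+|m_0|)/N$. Then

$$F_Q\ge p^2N^2(1-C\mathcal E),\qquad\mathcal E=\tau\delta^2+\tau^{5/3}N^{-1/3},\tag{11}$$

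where $C$ depends only on $p$, $g_{\min}/\gamma$ and $d$. The same bound holds if the qubit is discarded instead of measured.

To see when $\mathcal E$ is small, note that $\mathcal D\ge d$ keeps $|\alpha|+|\beta|/\gamma$ away from zero. Choose $|m_0|=|\Delta|/\gamma$, with a sign such that the two terms in $\nu$ do not cancel. If $|\alpha|$ is bounded away from zero, $m_0=0$ works too. For small $\delta$ we then have $\tau\le C/\delta$ and $\mathcal E\le C(\delta+\delta^{-5/3}N^{-1/3})$. Consequently,

$$\frac{F_Q}{p^2N^2}\ge1-o(1)\qquad\text{whenever}\qquad N^{4/5}\ll|\Delta|/\gamma\ll N.\tag{12}$$

In this window each individual coupling is much weaker than the detuning. If $|\beta|/\gamma$ is bounded away from zero, a larger tilt removes the lower limit on $|\Delta|$.

*Proof of Theorem 1.* Set $\gamma=1$ and define

$$q=p/2,\qquad\varepsilon=\tau^{2/3}N^{-1/3},\qquad\ell^2=\delta^2+\varepsilon,\qquad X=-\operatorname{sgn}(\nu)S\cos\vartheta.$$

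Then $\mathcal E=\tau\ell^2$. We may assume that $\mathcal E$ is small, since otherwise the claim is empty. From $\Omega_0\ge\bar gS/\sqrt2$ we get $|\nu|\le C\delta$, so $\tau\delta\ge1/C$. It follows that $\ell\le C\mathcal E$, $\tau\ge1$ and $N^{-1/2}\le\varepsilon$.

In Steps 1–4, $\Phi=e^{-iKt}(\Psi\otimes\chi_s)$ with $|t|\le t_1$, and expectations refer to $\Phi$. We write $\|Y\|_\Phi=\|Y\Phi\|$. For a vector of operators, the squares of the components are summed.

*Step 1: conservation laws.* Each component of $\mathbf B$ and $\mathbf J$ initially has variance at most $N/4$. Conservation of $K$ and $\mathcal M$ gives

$$\|K-s\Omega_0\|_\Phi\le C\sqrt N,\qquad\|J_z-m_0\|_\Phi\le C\sqrt N.\tag{13}$$

Commutators between components of $\mathbf B$ are $O(N)$, so $K^2=\mathbf B^2+O(N)$. Since $\langle K\rangle=s\Omega_0$,

$$\langle\mathbf B^2\rangle=\Omega_0^2+O(N),\qquad\Omega_0^2=N^2\left[\bar g^2q^2+O(\delta^2)\right].\tag{14}$$

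*Step 2: local spin lengths are almost conserved.* Divide the rectangle $[g_{\min},1]\times[-1,1]$ into at most $C/w^2$ cells of side at most $w=(N\tau)^{-1/3}$. Let $\mathbf u_k$ be the mean of $\mathbf I_l$ over all spins whose couplings $(g_l,a_l)$ lie in the same cell as those of spin $k$.

Every weight used below has the form $\lambda_k=\lambda(g_k,a_k)$, with $\lambda$ and its gradient bounded by $C$. For such weights,

$$\mathbf J[\lambda]/N=\overline{\lambda\mathbf u}+O(w),\qquad w\le\varepsilon.$$

Define $\mathcal C_\lambda=\overline{\lambda(\mathbf u^2-q^2)}$. In a cell of $n$ spins, $\mathbf u^2-q^2$ initially has mean $(3/4-q^2)/n$. Its variance is at most $C/n$, because $\|(\mathbf u-q\mathbf e)\Psi\|^2\le3/(4n)$. Different cells are independent, and each enters $\mathcal C_\lambda$ with weight at most $Cn/N$. Thus

$$\|\mathcal C_\lambda\Psi\|\le C\left[(Nw^2)^{-1}+N^{-1/2}\right].$$

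If the couplings inside a cell were equal, $K$ would commute with $\mathbf u^2$ for that cell. The actual couplings add $n$ terms of size $O(w)$, each with a commutator $O(w/n)$. Hence $\|[K,\mathcal C_\lambda]\|\le Cw$. Since $w\tau=(Nw^2)^{-1}=\varepsilon$, we obtain

$$\|\mathcal C_\lambda\|_\Phi\le C\varepsilon,\qquad\langle\mathbf J^2\rangle\le N^2\,\overline{\|\mathbf u\|_\Phi^2}\le S^2+CN^2\varepsilon.\tag{15}$$

*Step 3: the spins stay aligned.* Split $\mathbf u_k=(\mathbf x_k,z_k)$ into transverse and longitudinal parts, and put

$$\mathbf x_*=\overline{g\mathbf x}/\bar g,\qquad\xi^2=\overline{g\|\mathbf x-\mathbf x_*\|_\Phi^2},\qquad\zeta^2=\overline{g\|z\|_\Phi^2}.$$

The variance identity reads $\bar g\|\mathbf x_*\|_\Phi^2=\overline{g\|\mathbf x\|_\Phi^2}-\xi^2$. Together with Eq. (15) for $\lambda=g$, it gives

$$N^{-2}\langle B_x^2+B_y^2\rangle\le\bar g^2q^2-\bar g(\xi^2+\zeta^2)+C\varepsilon.\tag{16}$$

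The minimizer $b$ in Eq. (10) is a weighted mean of the $a_k$, so $|b|\le1$. The minimum is at most $(1-c_0)\bar g$ with $c_0=d\,g_{\min}$. Write $B_z=\Delta+bJ_z+J_z[a-b]$. Equation (13) and the Cauchy-Schwarz inequality give

$$N^{-1}\|B_z\|_\Phi\le\sqrt{(1-c_0)\bar g}\;\zeta+C(\delta+\varepsilon),$$

and hence

$$N^{-2}\langle B_z^2\rangle\le(1-c_0/2)\,\bar g\zeta^2+C\ell^2.\tag{17}$$

By Eq. (14), the left sides of Eqs. (16) and (17) add up to at least $\bar g^2q^2-C\ell^2$. We conclude that

$$\xi^2+\zeta^2\le C\ell^2,\qquad\|B_z\|_\Phi\le CN\ell,\qquad\|\mathbf J[\lambda]\|_\Phi\le CN\ell\quad\text{if }\bar\lambda=0.\tag{18}$$

The last bound uses $\overline{\lambda\mathbf x}=\overline{\lambda(\mathbf x-\mathbf x_*)}$ for $\bar\lambda=0$.

*Step 4: rigid precession.* For any probe operator $Y$,

$$\{K,\sigma_\mu Y\}=2B_\mu Y+\sum_{\mu'}[Y,B_{\mu'}]\sigma_\mu\sigma_{\mu'}.$$

Take the expectation and use Eq. (13). For $Y$ a component of $\mathbf J[\lambda]$, and for $Y=1$, this yields

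$$\langle\sigma_\mu Y\rangle=\frac s{\Omega_0}\langle B_\mu Y\rangle+O(\sqrt N),\qquad\langle\sigma_\mu\rangle=\frac s{\Omega_0}\langle B_\mu\rangle+O(N^{-1/2}).\tag{19}$$

We now choose weights for which the equation of motion closes:

$$c_k=\frac{\alpha a_k+\beta}{g_k},\qquad\bar c=\mathcal D,\qquad\overline{ca}=\alpha\bar g.$$

With $J_+=J_x+iJ_y$ and $B_+=B_x+iB_y$, the Heisenberg equation and Eq. (19) give

$$\frac d{dt}\langle J_+[c]\rangle=i\big\langle\sigma_zJ_+[ca]-(\sigma_x+i\sigma_y)J_z[cg]\big\rangle=\frac{is}{\Omega_0}\big\langle B_zJ_+[ca]-B_+J_z[cg]\big\rangle+O(\sqrt N).$$

Since $J_z[cg]=\alpha(B_z-\Delta)+\beta J_z$, the operator in the last bracket equals

$$B_zJ_+[ca-\alpha g]+\alpha[B_z,B_+]+B_+(\alpha\Delta-\beta J_z).$$

We bound the three terms in turn.

- The weight $ca-\alpha g$ has mean zero. By Eq. (18), the first term has expectation $O(N^2\ell^2)$.
- The commutator is $O(N)$.
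- In the third term, Eq. (13) replaces $J_z$ by $m_0$ at a cost $O(N^{3/2})$. Equation (18) then replaces $B_+$ by $\bar gJ_+[c]/\mathcal D$ at a cost $O(N^2\delta\ell)$.

Therefore

$$\frac d{dt}\langle J_+[c]\rangle=is\nu\langle J_+[c]\rangle+O(N\ell^2).\tag{20}$$

The initial value is $i\mathcal DS\cos\vartheta$. At $t=t_1$ we obtain $\langle J_+[c]\rangle=s\mathcal DX+O(N\mathcal E)$.

*Step 5: the final state.* Equation (18) gives $\langle J_x\rangle=\langle J_x[c]\rangle/\mathcal D+O(N\ell)$. Combining this with Eq. (15), we find in the state $\Phi_s$

$$\langle J_x\rangle=sX+O(N\mathcal E),\qquad\|(\mathbf J-sX\hat{\mathbf x})\Phi_s\|^2\le CN^2\mathcal E.\tag{21}$$

This proves Eq. (7) with $\eta^2=\mathcal E$.

Next, $\langle B_x\rangle=\bar g\langle J_x\rangle+O(N\ell)$. Equations (14) and (19) then give $\langle\sigma_x\rangle=\operatorname{sgn}X+O(\mathcal E)$ in both branches. Up to $O(\eta)$, the qubit thus ends in the same eigenstate $|x\rangle$ of $\sigma_x$ in both.

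The unitary $U\sigma_xU^\dagger$ exchanges $\Phi_+$ and $\Phi_-$ exactly. The probe operator $W=\langle x|U\sigma_xU^\dagger|x\rangle$ therefore satisfies the hypothesis of Lemma 1(ii). Finally, $4X^2=p^2N^2-4m_0^2\ge p^2N^2(1-C\mathcal E)$. ∎

The constant $p^2$ is optimal. Each $\mathbf u_k^2$ commutes with global rotations of the probe and with all operations on the qubit or on further ancillas. These include measurements, resets and feedback, which can be dilated to unitaries. Step 2 therefore applies to any preparation that combines such operations with evolution under $K$ for a total time $\tau/\gamma$, with $\tau\ge1$. Every such preparation obeys

$$F_Q\le4\langle\mathbf J^2\rangle\le p^2N^2\left(1+C\tau^{2/3}N^{-1/3}\right).\tag{22}$$

In particular, $F_Q/N^2\to p^2$ in the window (12).

### C. Uniform couplings

For $g_k=g$ and $a_k=g_z$, a sharper result holds at every detuning and for arbitrary probe states. Let $\rho$ be any state with $\langle\mathbf J\rangle=S\mathbf e$ and $S>0$. Put $v^2=\langle\mathbf J^2\rangle-S^2$ and $\gamma=\max(|g|,|g_z|)$, and define

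$$\nu=\frac{g_z\Delta+(g_z^2-g^2)m_0}{\Omega_0},\qquad\Gamma=1+\frac{\gamma S}{\Omega_0}+\frac{|g_z^2-g^2|S}{|\nu|\Omega_0}.\tag{23}$$

This $\nu$ agrees with Eq. (9). To leading order, at $m_0=0$, it is the rate used in Ref. [7].

**Theorem 2.** The following hold with an absolute constant $C$.

(a) If $\Omega_0>0$, $\nu\ne0$ and $t_1=\pi/(2|\nu|)$, then $F_Q\ge4S^2\cos^2\vartheta-C\Gamma^2v^2$.

(b) Unless both $g^2=g_z^2$ and $g_z\Delta=0$, there are a tilt $\vartheta$ and a time $t_1$ for which $F_Q\ge4S^2-CSv$.

(c) If $g^2=g_z^2$ and $g_z\Delta=0$, then $F_Q\le4(v+1)^2$ for every time, orientation and encoding axis.

Appendix A contains the proof. Since $\mathbf J^2$ is conserved, the matching upper bound $F_Q\le4(S^2+v^2)$ holds at all times.

For the state (3), $v^2=(3-p^2)N/4$. Thus $F_Q\ge p^2N^2-CpN^{3/2}$ uniformly in all parameters outside case (c), whereas $F_Q=O(N)$ in case (c). With $\vartheta=0$ and bounded $\Gamma$, the deficit is only $O(N)$. This includes the regime $|\Delta|\ge\gamma N$ at fixed $g$ and $g_z\neq0$, which the constraint of Ref. [6] excludes. At the tuned point itself, Ref. [6] quotes a smaller finite-size correction than our general bound provides.

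## IV. Effects of imprecise control

The individual couplings need not be known. The evolution time depends on them only through the averages in $\nu$.

Suppose that a miscalibration gives $|\nu|t_1=\pi/2+\varphi$ with $|\varphi|\le1$. Integrating Eq. (20) then replaces $sX$ by $sX\cos\varphi$ in the first relation of Eq. (21). The rest of the proof goes through with $\mathcal E$ replaced by $\mathcal E+\varphi^2$. In Appendix A, $\eta$ is likewise replaced by $\eta+|\varphi|$. A relative error in the time or in $\nu$ therefore causes a quadratic relative loss of QFI, independently of $N$.

The contact hyperfine interaction, $a_k=g_k$, is particularly simple. With $\vartheta=0$, Eq. (9) gives $\nu=(\Delta/S)[1+O(\delta^2)]$. It suffices to choose

$$t_1=\frac{\pi pN}{4|\Delta|},\tag{24}$$

which contains no coupling constant. For $p=1$ this is, to leading order, the time derived in Ref. [6] for identical, tuned couplings.

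## V. Phase sensitivity based on parity detection

To read out the phase, replace the unconditional measurement by a $\pi$ pulse $\sigma_y$ on the qubit. Let the system evolve for a second period $t_2=t_1$, and then measure the qubit parity

$$\Pi=n_y\sigma_z-n_z\sigma_y.$$

In the setting of Theorem 1, $\Pi=\sigma_z+O(\delta)$.

**Theorem 3.** Let $\eta^2=\mathcal E$ in the setting of Theorem 1, or $\eta=\Gamma v/S$ in that of Theorem 2(a). With $X=-\operatorname{sgn}(\nu)S\cos\vartheta$,

$$\langle\Pi\rangle=-\sin(2X\theta)+O\big(\eta(1+|X\theta|)\big),\qquad|\Delta\theta|^{-2}\big|_{\theta=0}\ge4X^2(1-C\eta^2).\tag{25}$$

For thermal spins in the window (12), the sensitivity is therefore $|\Delta\theta|=[1+o(1)]/(pN)$.

*Proof.* Define $A[\lambda]=J_x[\lambda]\sigma_y-J_y[\lambda]\sigma_x$. Multiplying out the Pauli matrices gives the exact identity

$$\{K,A[g]\}=i[B_x,B_z]\sigma_x+i[B_y,B_z]\sigma_y=-A[ga].\tag{26}$$

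We claim that, for a real $\kappa$ independent of $s$,

$$A[1]\Phi_s=sX\sigma_y\Phi_s+O(\eta S),\qquad UA[1]\Phi_s=-|X|e^{i\kappa t_1}\Psi\otimes\chi_{-s}+O(\eta S).\tag{27}$$

The first relation follows from Eq. (21) or Eq. (A4).

For uniform couplings, Eq. (26) gives $\{K,A[1]\}=-g_zA[1]$, also at $g=0$ by continuity. Hence $UA[1]U=e^{ig_zt_1}A[1]$. Since $A[1](\Psi\otimes\chi_s)=-|X|\Psi\otimes\chi_{-s}+O(v)$, the second relation follows with $\kappa=g_z$. Appendix B proves it for disordered couplings.

Comparing the two relations gives

$$U\sigma_y\Phi_s=s\,e^{i\phi}\,\Psi\otimes\chi_{-s}+O(\eta),\qquad e^{i\phi}=\operatorname{sgn}(\nu)e^{i\kappa t_1}.\tag{28}$$

One pulse thus returns the probe to its initial state in both branches. Because $\Pi\chi_s=-is\chi_{-s}$, the observable $G=(U\sigma_y)^\dagger\Pi\,U\sigma_y$ satisfies $G\Phi_s=-is\Phi_{-s}+O(\eta)$. Lemma 1(i) gives the sensitivity. The signal follows from $e^{-i\theta J_x}\Phi_s=e^{-is\theta X}\Phi_s+O(\eta|X\theta|)$. ∎

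## VI. Conclusion

Free evolution with one ancillary qubit converts the polarization of a spin ensemble into the optimal Fisher information $p^2N^2$, to leading order. This requires neither identical couplings, nor tuning between them, nor a permutation-symmetric initial state. For $p=1$ it is the Heisenberg limit with unit prefactor. A single qubit pulse makes this precision accessible to a single qubit measurement.

The results are asymptotic. We have not optimized the constants, and we do not claim that the exponent $4/5$ in Eq. (12) is sharp. Our proofs do not cover decoherence, a spread of probe frequencies, transverse couplings approaching zero, or disorder with $\mathcal D\le0$.

## Appendix A: Time evolution operator for uniform couplings

We prove Theorem 2. Let $R=(\mathbf J^2+1/4)^{1/2}$, which commutes with $K$, and let

$$L=K+g_z/2=(\Delta+g_z\mathcal M)\sigma_z+g(J_x\sigma_x+J_y\sigma_y).$$

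The two terms on the right anticommute. Squaring gives the known spectrum [6,17]:

$$|L|=\Omega(R,\mathcal M),\qquad\Omega(r,m)=\sqrt{(\Delta+g_zm)^2+g^2(r^2-m^2)},\qquad\Omega(S,m_0)=\Omega_0.\tag{A1}$$

*Part (a).* We may assume that $\eta=\Gamma v/S$ is small. The uncertainty relation gives $v^2\ge S$, so $S\ge v\ge1$. From $\langle R^2\rangle=S^2+v^2+1/4$ and $\langle R\rangle\ge S+1/2$, we obtain $\|(R-S)\Psi\|\le v$.

We have $\|(L-s\Omega_0)\Psi\otimes\chi_s\|\le3\gamma v$. The component of $\Psi\otimes\chi_s$ on which $sL\le0$ therefore has norm at most $3\gamma v/\Omega_0\le3\eta$. On this vector we may replace $e^{-iLt_1}$ by $e^{-is|L|t_1}$, with error $O(\eta)$.

Put $h=|r-S|+|m-m_0|+1$. For $|m|,|m'|\le r$ and $|m'-m|\le1$, we claim

$$\left|e^{it_1[\Omega(r,m')-\Omega(r,m)]}-e^{i\nu t_1(m'-m)}\right|\le C\Gamma h/S.\tag{A2}$$

This is trivial unless $\Gamma h/S$ is small. In that case $|\sqrt{r^2-m^2}-S\cos\vartheta|\le Ch$, and the same holds for $m'$. Both values of $\Omega$ thus differ from $\Omega_0$ by at most $C\gamma h$. Now use

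$$\Omega(r,m')-\Omega(r,m)=(m'-m)\frac{2g_z\Delta+(g_z^2-g^2)(m+m')}{\Omega(r,m)+\Omega(r,m')}.$$

By the definition of $\Gamma$, the fraction equals $\nu[1+O(\Gamma h/S)]$. Since $|\nu|t_1=\pi/2$, Eq. (A2) follows. Regarded as a function of $R$ and $J_z$, $h$ satisfies $\|h\Psi\|\le3v$.

Define the probe unitary $V=e^{-it_1\Omega(R,J_z)}$. Equation (A2) with $m'=m\pm1/2$ gives

$$\Phi_s=e^{ig_zt_1/2}\,V^s\Psi\otimes\chi'_s+O(\eta),\qquad\chi'_s=e^{-is\nu t_1\sigma_z/2}\chi_s.\tag{A3}$$

Since $\sigma_x\chi'_s=\chi'_{-s}$, the unitary $W=V^{-2}\sigma_x$ meets the hypothesis of Lemma 1(ii).

Equation (A2) with $m'=m\pm1$ gives $V^{-s}J_\pm V^s-e^{\pm is\nu t_1}J_\pm=J_\pm\Xi_\pm$. Here $\Xi_\pm$ is a function of $R$ and $J_z$ bounded by $\min(2,C\Gamma h/S)$. Every vector $\psi$ obeys

$$\|J_\mu\psi\|\le\|R\psi\|\le S\|\psi\|+\|(R-S)\psi\|,\qquad\mu=x,y,\pm.$$

Taking $\psi=\Xi_\pm\Psi$ gives $J_\pm V^s\Psi=sXV^s\Psi+O(\eta S)$. Taking $\psi$ to be the remainder in Eq. (A3) then gives

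$$\|(J_x-sX)\Phi_s\|+\|J_y\Phi_s\|\le C\eta S.\tag{A4}$$

Conservation of $\mathcal M$ implies $\|J_z\Phi_s\|^2\le(|m_0|+1)^2+(v+1)^2\le m_0^2+Cv^2$. Conservation of $\mathbf J^2$ then yields

$$\|J_x\Phi_s\|^2=S^2+v^2-\|J_y\Phi_s\|^2-\|J_z\Phi_s\|^2\ge X^2-C\eta^2S^2.$$

Equation (7) holds, and Lemma 1(ii) proves (a).

*Part (b).* We may assume $v/S\le1/2$. Take $\sin^2\vartheta=v/S$, with a sign such that $g_z\Delta$ and $(g_z^2-g^2)m_0$ do not have opposite signs. Then $\nu\ne0$ and $|\nu|\Omega_0\ge|g_z^2-g^2||m_0|$.

If $|g|\ge|g_z|$, then $\Omega_0\ge\gamma S/\sqrt2$. Otherwise $g_z\Delta m_0\ge0$, so $\Omega_0\ge\gamma|m_0|$. In both cases $\Gamma^2\le CS/v$, and (a) gives (b).

*Part (c).* If $g=g_z=0$, then $\mathbf J$ is conserved. Otherwise $\Delta=0$, and conjugation by $\sigma_z$ lets us take $g=g_z$. Then $\mathbf J+\boldsymbol\sigma/2$ is conserved, so every component of $\mathbf J(t)-\mathbf J(0)$ has norm at most one. Every component of $\mathbf J$ keeps a standard deviation of at most $v+1$. The QFI is at most four times the variance of the generator. ∎

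## Appendix B: Echo for disordered couplings

We prove the second relation in Eq. (27), using the notation of Theorem 1. Let

$$\Phi=e^{-iKt}(\Psi\otimes\chi_s),\qquad\Phi'=e^{iKt}(\Psi\otimes\chi_{-s}),\qquad f(t)=\langle\Phi'|A[g]|\Phi\rangle.$$

Steps 1–3 apply to both $\Phi$ and $\Phi'$. Put $\kappa=\overline{ga}/\bar g$ and $\lambda_k=g_k(a_k-\kappa)$, so that $\bar\lambda=0$. Equation (26) gives

$$\dot f=i\kappa f+i\langle\Phi'|A[\lambda]|\Phi\rangle,\qquad f(0)=-\bar g|X|.\tag{B1}$$

We show that the inhomogeneous term is of second order in $\ell$. The two states have opposite energies, so Eq. (13) gives

$$2s\Omega_0\langle\Phi'|A[\lambda]|\Phi\rangle=\langle\Phi'|\,[A[\lambda],K]\,|\Phi\rangle+O(N^{3/2}).$$

With $\mathbf E=\mathbf J[\lambda]$, the commutator is

$$[A[\lambda],K]=2i(E_x\sigma_x+E_y\sigma_y)B_z-2i\sigma_z(E_xB_x+E_yB_y)+O(N).$$

By Eq. (18), the first term has matrix element $O(N^2\ell^2)$. In the second term,

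$$E_xB_x+E_yB_y=N^2\bar g\,\overline{\lambda\mathbf x}\cdot\mathbf x_*+O(N^2w).$$

Equal Cartesian components of the spins commute and $\bar\lambda=0$. Hence, exactly,

$$2\,\overline{\lambda\mathbf x}\cdot\mathbf x_*=\mathcal C_\lambda-\overline{\lambda z^2}-\overline{\lambda(\mathbf x-\mathbf x_*)^2}.$$

By Eqs. (15) and (18) and the Cauchy-Schwarz inequality, each term on the right has matrix element $O(\ell^2)$ between $\sigma_z\Phi'$ and $\Phi$. Thus $\langle\Phi'|A[\lambda]|\Phi\rangle=O(N\ell^2)$, and Eq. (B1) integrates to

$$f(t_1)=-\bar g|X|e^{i\kappa t_1}+O(N\mathcal E).$$

Moreover, $A[g]^2=B_x^2+B_y^2+O(N)$. Equation (14) therefore gives $\|A[g]\Phi_s\|^2\le\bar g^2X^2+CN^2\mathcal E$. Expanding the square, we obtain at $t=t_1$

$$\left\|A[g]\Phi_s+\bar g|X|e^{i\kappa t_1}\Phi'\right\|^2\le CN^2\mathcal E.$$

Finally, $A[g]\Phi_s=\bar gA[1]\Phi_s+O(N\ell)$ by Eq. (18), and $U\Phi'=\Psi\otimes\chi_{-s}$. This proves Eq. (27). ∎

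## References

[1] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[2] V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. Lett. **96**, 010401 (2006).

[3] J. A. Jones *et al.*, Science **324**, 1166 (2009).

[4] S. Dooley, F. McCrossan, D. Harland, M. J. Everitt, and T. P. Spiller, Phys. Rev. A **87**, 052323 (2013).

[5] P. Chen and J. Jing, Phys. Rev. A **110**, 062425 (2024); Phys. Rev. A **112**, 032416 (2025).

[6] P. Chen and J. Jing, *Precision limit under weak coupling with an ancillary qubit*, arXiv:2601.15354.

[7] P. Chen and J. Jing, *Criterion for qubit-assisted quantum metrology exhibiting Heisenberg scaling*, arXiv:2606.26167.

[8] A. Kumar and S. Choudhury, *Time-reversal-based quantum metrology in a central-spin architecture: from SATIN to butterfly echo*, arXiv:2610.30686.

[9] K. Modi, H. Cable, M. Williamson, and V. Vedral, Phys. Rev. X **1**, 021022 (2011).

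[10] L. J. Fiderer, J. M. E. Fraïsse, and D. Braun, Phys. Rev. Lett. **123**, 250502 (2019).

[11] J. Gea-Banacloche, Phys. Rev. Lett. **65**, 3385 (1990).

[12] A. M. Rey, L. Jiang, M. Fleischhauer, E. Demler, and M. D. Lukin, Phys. Rev. A **77**, 052305 (2008); P. Cappellaro and M. D. Lukin, Phys. Rev. A **80**, 032311 (2009).

[13] M. Bortz and J. Stolze, Phys. Rev. B **76**, 014304 (2007).

[14] E. M. Kessler, G. Giedke, A. Imamoglu, S. F. Yelin, M. D. Lukin, and J. I. Cirac, Phys. Rev. A **86**, 012116 (2012).

[15] D. D. Holm, J. E. Marsden, T. Ratiu, and A. Weinstein, Phys. Rep. **123**, 1 (1985).

[16] G. Morigi, E. Solano, B.-G. Englert, and H. Walther, Phys. Rev. A **65**, 040102 (2002); F. Toscano, D. A. R. Dalvit, L. Davidovich, and W. H. Zurek, Phys. Rev. A **73**, 023803 (2006); M. Penasa *et al.*, Phys. Rev. A **94**, 022313 (2016).

[17] W.-B. He, S. Chesi, H.-Q. Lin, and X.-W. Guan, Phys. Rev. B **99**, 174308 (2019).
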